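# Sharp contraction rates for Markov chains, and dimension-free contraction of MALA without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberle and Majka bound Kantorovich contraction rates of Markov chains in terms of the drift and the fluctuations of a coupling distance. We strengthen their general theorem. For chains with small steps that contract at large distances, our rate is optimal up to a universal constant, whereas the earlier general bounds lose at least a factor 2 in the exponent. For Euler schemes we obtain a one-step contraction with the exponent and prefactor known for the diffusion. We then settle a problem left open in their paper: the semi-implicit Metropolis-adjusted Langevin algorithm (MALA) contracts for non-log-concave targets with a step size and a rate independent of the dimension.

## 1. Known and new results

Let $p$ be a Markov kernel on a metric space $(\mathcal X,\mathsf d)$, and let $(X',Y')$ be a coupling of $p(x,\cdot)$ and $p(y,\cdot)$. Put $r=\mathsf d(x,y)$ and $D=\mathsf d(X',Y')$. We seek a concave nondecreasing $f$, vanishing only at $0$, such that
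$$\mathbb E f(D)\le(1-c)f(r).\tag{1}$$
If this holds for all pairs, then $p$ contracts at rate $c$ in the Kantorovich distance $\mathcal W_\rho$ of the metric $\rho=f\circ\mathsf d$.

**General chains.** Eberle and Majka [EM, Theorems 2.2 and 2.4] derive (1) from bounds on the mean and on a truncated second moment of $D-r$. Huang, Majka and Wang [HMW] give variants and extensions. Del Moral and Gerber [DG] give a Harris-type theory that does not aim at sharp rates.

Consider the standard situation: $D-r$ is small, has variance $v$, and has mean at most $vJr$ for $r<R$ and at most $-vKr$ for $r\ge R$. For a nearly symmetric walk, the rate in [EM] contains the factor $e^{-2JR^2}$, because away from $r=0$ only downward fluctuations are counted. The $L^1$-Wasserstein theorem of [HMW] gives $e^{-4JR^2}$ at best.

- **Theorem 1** counts fluctuations in both directions. It also allows the integral in the rate of [EM] to be replaced by a Hardy-type supremum, with the optimal constant 4. A second moment of order $r^2$ near $0$ then suffices, where [EM, Theorem 2.4] and its counterpart in [HMW] need order $r$.
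- **Theorem 2** gives an explicit rate with the factor $e^{-JR^2}$ in the small-step limit. For $KR^2\ge1$, no choice of metric or coupling can improve it by more than a universal constant on this class of chains.

**Euler schemes.** For $dX=b(X)\,dt+dB$, consider the condition
$$(x-y)\cdot(b(x)-b(y))\le\begin{cases}J|x-y|^2,&|x-y|<R,\\-K|x-y|^2,&|x-y|\ge R,\end{cases}\tag{C}$$
where $J\ge0$ and $K,R>0$. The one-step rate in [EM, Theorem 2.12] has an exponent of about $1100\,JR^2$. De Bortoli and Durmus [DD] reach the exponent $JR^2/4$, to leading order, in a multi-step bound. **Theorem 4** gives a one-step contraction at rate $ch$, for small step sizes $h$ and every $c$ below
$$c_*=\frac{R\,\tilde J^{1/2}}{1/\tilde J+1/K}\,e^{-JR^2/4},\qquad \tilde J=\max(J/4,R^{-2}).\tag{2}$$
This has the form of Eberle's bound for the diffusion [E16], including the prefactor.

**MALA.** Take a perturbation of the standard Gaussian on $\mathbb R^d$ that is regular in a weaker norm $\|\cdot\|$. Eberle [E14] proved dimension-free contraction of semi-implicit MALA on $\|\cdot\|$-balls. He assumed that $\|\cdot\|$ is a Hilbert norm and that a strict convexity condition holds in its inner product. For non-log-concave targets, [EM, Theorem 2.16] needs $h=O(1/d)$ and gives a rate $O(1/d)$. Their Remark 2.17 raises the problem of step sizes of order one.

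Dimension-free results without convexity are known for gradient-free proposals [HSV, CGMS] and for dynamics without a Metropolis step [Z, BE]. A coupling framework for total variation mixing of adjusted chains is given in [BO]. To my knowledge the problem in [EM] has remained open.

- **Theorem 5** gives contraction at rate $ch$, for every $c<\min(c_*,1/2)$, with $h$ independent of $d$. The metric is equivalent to $\|\cdot\|$ with dimension-free constants. The norm need not be Hilbertian, and three derivatives suffice instead of four.
- Like the earlier MALA theorems, Theorem 5 holds on balls. **Corollary 7** deduces a global, dimension-free convergence bound that is polylogarithmic in the accuracy.

## 2. The general theorem

We are given a family of pairs $x\ne y$, each with a coupling for which $D$ is integrable. Only the numbers $r$ and the laws of $D$ enter the argument.

Fix $l(r)\in[0,r]$ and $u(r)\ge0$, not both zero, and let $I_r=(r-l(r),r+u(r))$. Let $\bar D$ be the point of the closure of $I_r$ nearest to $D$. For each pair put
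$$\beta=\mathbb E[D-r],\qquad\alpha=\mathbb E[(\bar D-r)^2],\qquad\pi=\mathbb P(D=0).$$
Let $a\ge0$. Let $\varphi>0$ be nonincreasing and locally absolutely continuous on $(0,\infty)$, and integrable at $0$. Set $\Phi(0)=0$ and, for $r>0$,
$$\Phi(r)=a+\int_0^r\varphi,\qquad\eta=a\pi+\frac\alpha2\operatorname*{ess\,inf}_{I_r}|\varphi'|-\beta\varphi(r).$$

**Theorem 1.** Let $0\le r_0<r_2\le\infty$ and $\lambda_0,\lambda>0$. Let $G>0$ be a function on $(0,\infty)$ with $G/\Phi$ nonincreasing. Let $w\ge0$ be measurable and not a.e. zero. Assume that for every pair:

- (H0) if $r\le r_0$, then $a\pi-\beta^+\varphi(r)\ge\lambda_0\Phi(r)$;
- (H1) if $r_0<r<r_2$, then $\eta\ge0$ and $\alpha\,\varphi(s+u(r))\,w(s)\ge2G(r)$ for all $s\in I_r$;
- (H2) if $r\ge r_2$, then $\eta\ge\lambda\Phi(r)$.

Suppose that, for some $M<\infty$,
$$F(r):=\int_0^\infty\Phi(r\wedge s)\,w(s)\,ds\le MG(r)\qquad(r>0).$$
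Then (1) holds with
$$f=F+\theta\Phi,\qquad\theta=\frac{G(r_2)}{\lambda\Phi(r_2)},\qquad c=\min\Big(\lambda_0,\frac1{M+1/\lambda}\Big).$$
If $r_0=0$, omit $\lambda_0$. If $r_2=\infty$, put $\theta=1/\lambda=0$. Two admissible choices are:

(a) $G=\Phi$ and $M=\int_0^\infty w$;

(b) $G=\sqrt\Phi$ and $M=4B$, where $B=\sup_{t>0}\Phi(t)\int_t^\infty w\,\Phi^{-1/2}$.

Choice (a) with $u=0$ is the construction of [EM, Theorem 2.2], which goes back to [CW, E16]. The square root in (b) is the test function of Muckenhoupt's Hardy inequality [M].

*Proof.* Each function $\Phi(\cdot\wedge s)$ is concave and nondecreasing, hence so is $f$. Write $\langle r,D\rangle$ for the open interval between $r$ and $D$. Taylor's formula gives
$$\Phi(D)-\Phi(r)=-a1_{D=0}+\varphi(r)(D-r)-\int_{\langle r,D\rangle}|D-s|\,|\varphi'(s)|\,ds.$$
The interval $\langle r,D\rangle$ contains $\langle r,\bar D\rangle\subset I_r$, on which $|D-s|\ge|\bar D-s|$. Therefore
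$$\mathbb E\Phi(D)\le\Phi(r)-\eta.\tag{3}$$

Put $g(r)=\int_r^\infty w$. This is finite because $\Phi(r)g(r)\le F(r)$. For $s\neq r$, checking cases gives
$$\Phi(D\wedge s)-\Phi(r\wedge s)=1_{s>r}\,(\Phi(D)-\Phi(r))-1_{s\in\langle r,D\rangle}\,|\Phi(D)-\Phi(s)|.$$
Integrating against $w$ and using (3), we get
$$\mathbb EF(D)-F(r)\le-g(r)\eta-\mathbb E\int_{\langle r,D\rangle}|\Phi(D)-\Phi(s)|\,w(s)\,ds.\tag{4}$$

*Case $r_0<r<r_2$.* For $s\in\langle r,\bar D\rangle$ we have $\max(s,\bar D)\le s+u(r)$. Hence
$$|\Phi(D)-\Phi(s)|\ge\varphi(s+u(r))\,|\bar D-s|.$$
By (H1), the integral in (4) is at least $G(r)(\bar D-r)^2/\alpha$, whose mean is $G(r)$. Thus $\mathbb Ef(D)\le f(r)-G(r)$. Since $G/\Phi$ is nonincreasing, $\theta\Phi(r)\le G(r)/\lambda$. So $f(r)\le(M+1/\lambda)G(r)$, and (1) follows.

*Case $r\ge r_2$.* By (3), (4) and (H2), $\mathbb Ef(D)\le f(r)-\theta\lambda\Phi(r)$. Here $G(r)\le\theta\lambda\Phi(r)$, so $f(r)\le(M+1/\lambda)\,\theta\lambda\Phi(r)$.

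*Case $r\le r_0$.* Condition (H0) forces $a>0$, so $g(0)<\infty$. Put $\gamma=g(0)+\theta$. Then $f(0+)=a\gamma$, $0\le f'(r)\le\gamma\varphi(r)$ and $f\le\gamma\Phi$. By concavity,
$$\mathbb Ef(D)-f(r)\le-\gamma\,(a\pi-\beta^+\varphi(r))\le-\lambda_0f(r).$$

Claim (a) is immediate. For (b), let $\omega$ be the image of the measure $w\Phi^{-1/2}\,ds$ under $\Phi$. Then $\omega((z,\infty))\le B/z$ for all $z>0$. With $t=\Phi(r)$, Fubini's theorem gives
$$F(r)=\int(t\wedge z)\sqrt z\,\omega(dz)\le B\int_0^t\tfrac32z^{-1/2}\,dz+B\int_t^\infty\tfrac t2z^{-3/2}\,dz=4B\sqrt t.\qquad\square$$

**The constant 4 is optimal.** Let $x\mapsto(1\pm\varepsilon)x$ on $\mathbb R$ with a fair sign, coupled synchronously. Take $l(r)=u(r)=\varepsilon r$. Then $\beta=\pi=0$ and $\alpha=\varepsilon^2r^2$, so the theorems of [EM] do not apply.

Take $\Phi(r)=r$, $r_0=0$, $r_2=\infty$ and $w(s)=2\varepsilon^{-2}((1+\varepsilon)/s)^{3/2}$. Choice (b) gives
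$$c=\frac1{4B}=\frac{\varepsilon^2}{8(1+\varepsilon)^{3/2}}.$$
Conversely, iterating (1) from $r=1$ shows that $(1-c)^n\ge\mathbb P\big(\prod_{i\le n}(1\pm\varepsilon)\ge1\big)$ for any admissible $f$. By Cramér's theorem,
$$1-c\ge\inf_{t\ge0}\mathbb E(1\pm\varepsilon)^t=1-\varepsilon^2/8+O(\varepsilon^4).$$

## 3. An explicit rate and its optimality

For $J\ge0$ and $K,R>0$, put
$$J_*=\max(J,R^{-2}),\qquad\Gamma(J,K,R)=\frac{R\sqrt{J_*}}{4/J_*+1/K}.$$

**Theorem 2.** Let $v>0$ and $0<\varepsilon\le R$, and suppose that $\delta:=2\varepsilon J(R+2\varepsilon)\le1/4$. Consider the conditions
$$\begin{aligned}&\mathbb E[D-r]\le vJr,\quad\mathbb E[(|D-r|\wedge\varepsilon)^2]\ge v\min(1,r/\varepsilon)&&\text{if }r<R,\\&\mathbb E[D-r]\le-vKr&&\text{if }r\ge R.\end{aligned}\tag{5}$$

(a) Put $H=(1+2\delta)J(R+2\varepsilon)^2$. Under (5), inequality (1) holds with
$$c=v\,\Gamma(J,K,R)\,e^{-H}$$
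and a concave increasing $f$ satisfying $e^{-H}(1+4K/J_*)^{-1}\,r\le f(r)\le r$.

(b) Fix $J,K,R$ with $KR^2\ge1$. There is a sequence of chains satisfying (5), with $\varepsilon\to0$, whose Kantorovich contraction rates $c$ in arbitrary metrics obey
$$\limsup\,c/v\le16e^4\,\Gamma(J,K,R)\,e^{-JR^2}.$$

Since $H\to JR^2$ as $\varepsilon\to0$, the two bounds agree up to the factor $16e^4$.

*Proof of (a).* Apply Theorem 1(a) with $a=r_0=0$, $r_2=R$, $l(r)=r\wedge\varepsilon$, $u(r)=\varepsilon$ and
$$\varphi(s)=\exp\big(-(1+2\delta)J\,[\min(s,R+\varepsilon)+\varepsilon]^2\big)\in[e^{-H},1].$$
We have $\Phi(R)\le\min\big(R,\int_0^\infty e^{-Js^2}ds\big)\le J_*^{-1/2}$. The assumptions on $\varepsilon$ give $\varepsilon\le1/(J_*R)\le J_*^{-1/2}$.

Let $r<R$ and $s\in I_r$. Since $(1+2\delta)\delta\le\log(1+2\delta)$ for $0\le\delta\le1/4$,
$$\varphi(s)\ge\varphi(r+\varepsilon)\ge e^{-(1+2\delta)\delta}\varphi(r)\ge\frac{\varphi(r)}{1+2\delta}.$$
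Also $s+\varepsilon\ge\max(r,\varepsilon)$. Hence
$$|\varphi'(s)|=2(1+2\delta)J(s+\varepsilon)\varphi(s)\ge2J\max(r,\varepsilon)\,\varphi(r).$$
By (5), $\frac\alpha2|\varphi'(s)|\ge vJr\varphi(r)$, so $\eta\ge0$.

Moreover $\Phi(r)/\alpha\le\max(\Phi(R),\varepsilon)/v\le J_*^{-1/2}/v$. So (H1) holds with
$$w(s)=\frac{2\cdot1_{s<R+\varepsilon}}{v\sqrt{J_*}\,\varphi(s+\varepsilon)}.$$
For $s\le R$ we have $1/\varphi(s+\varepsilon)\le e^{H}e^{-JR(R-s)}$. Therefore
$$\int w\le\frac{2e^H}{v\sqrt{J_*}}\Big(\frac1{J_*R}+\varepsilon\Big)\le\frac{4e^H}{vRJ_*^{3/2}}=:M.$$

For $r\ge R$ we have $\eta\ge vKre^{-H}$ and $\Phi(r)\le r\Phi(R)/R$. So (H2) holds with $\lambda=vKR\sqrt{J_*}\,e^{-H}$.

The rate $(M+1/\lambda)^{-1}$ equals the stated $c$. Finally, rescale $f$ to $c(F+\Phi/\lambda)$. This function lies between $\Phi/(1+M\lambda)$ and $\Phi$, and $M\lambda=4K/J_*$.

*Proof of (b).* Choose $\varepsilon$ so that $n=1/(K\varepsilon^2)$ is a large integer. Let $\mathcal X=\{0,\varepsilon,\dots,n\varepsilon\}$, with $\mathsf d(x,y)=\max(x,y)$ for $x\ne y$. Put $k(x)=Jx$ for $x<R$ and $k(x)=-Kx$ otherwise. The state $0$ is absorbing. From $x>0$ the chain moves to $x\pm\varepsilon$ with probability $(1\pm\varepsilon k(x))/4$, and otherwise stays.

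These probabilities are at most $1/2$, so the quantile coupling preserves order. For $x>y$ we then have $r=x$ and $D\in\{X',0\}$. It follows that $D\le X'$ and $|D-r|\wedge\varepsilon\ge|X'-x|$. Thus (5) holds with $v=\varepsilon^2/2$.

Suppose the chain contracts at rate $c$ in $\mathcal W_\rho$. Taking $y=0$ gives $\mathbb E\rho(X',0)\le(1-c)\rho(x,0)$. So the chain killed at $0$ has spectral radius at most $1-c$.

The killed chain is reversible. Its weights have successive ratios $(1+\varepsilon k(x))/(1-\varepsilon k(x+\varepsilon))$. Normalized to be $1$ at $\varepsilon$, they converge locally uniformly to $\omega(x)=\exp(2\int_0^xk)$. Apply Rayleigh's principle to $\psi(x)=\int_0^{x\wedge R}e^{-Js^2}ds$, which is at least $\psi(R)/2$ on $[R/2,\infty)$:
$$\limsup\frac cv\le\frac{\frac12\int_0^R\psi'^2\omega}{\int_{R/2}^{2R}\psi^2\omega}\le\frac2{\psi(R)\int_{R/2}^{2R}\omega}.$$
Here $\psi(R)\ge e^{-1}J_*^{-1/2}$. On the interval $[R-\frac1{2J_*R},R+\frac1{KR}]\subset[R/2,2R]$ we have $\omega\ge e^{JR^2-3}$. This interval has length at least $(4/J_*+1/K)/(8R)$, and the bound follows. $\square$

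For the pairs $(x,0)$ in this example, the downward second moment is asymptotically $v/2$. This is the source of the exponent $2JR^2$ in [EM].

## 4. Gaussian kernels and Euler schemes

Let $p(x,\cdot)=\mathcal N(T(x),\sigma^2I)$ on $\mathbb R^d$, with the Euclidean metric. Write $T(x)-T(y)=\hat r\,e$ with $\hat r\ge0$ and $|e|=1$. We use the maximal reflection coupling, as in [EM].

Let $Z$ be standard Gaussian, and put $X'=T(x)+\sigma Z$ and $\tau=\hat r+2\sigma Z\cdot e$. The ratio of the densities of $p(y,\cdot)$ and $p(x,\cdot)$ at $X'$ is $\exp(-\hat r\tau/(2\sigma^2))$. Given $Z$, set $Y'=X'$ with probability equal to the minimum of $1$ and this ratio. Otherwise set
$$Y'=T(y)+\sigma\big(Z-2(Z\cdot e)e\big).$$
In the second case $D=\tau>0$.

Let $\xi\sim\mathcal N(0,1)$, $\zeta(k)=\mathbb E\min(\xi^2,k^2)$ and $s=2\sigma$.

**Lemma 3.**

(i) $\mathbb ED=\hat r$, and $\mathbb P(D>t)=\mathbb P(|s\xi-t|<\hat r)$ for $t\ge0$.

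(ii) $\mathbb E[D\mid Z]\le\hat r\,(1+2|Z\cdot e|)^2$.

(iii) If $0<r\le\hat r$, $k\ge10$ and $\varepsilon=ks$, then
$$\mathbb E[(|D-r|\wedge\varepsilon)^2]\ge s^2\zeta(k)\min(1,r/\varepsilon).$$

*Proof.* (i) Let $n_s$ be the density of $s\xi$. On $(0,\infty)$, $D$ has density
$$n_s(t-\hat r)\big(1-e^{-2\hat rt/s^2}\big)=n_s(t-\hat r)-n_s(t+\hat r).$$
Both claims follow by integration.

(ii) We have $\mathbb E[D\mid Z]\le\min\big(|\tau|,\hat r\tau^2/(2\sigma^2)\big)$. Use the first bound if $\hat r\ge\sigma$, and the second otherwise.

(iii) Since $D\in\{\tau,0\}$, we have $|D-r|\wedge\varepsilon\ge|\tau-r|\wedge r\wedge\varepsilon$. Shifting a centred Gaussian increases its modulus stochastically. So the expectation is at least $s^2\zeta((r\wedge\varepsilon)/s)$. This settles the case $r\ge\varepsilon$.

By the Mills ratio bound, $\zeta'(j)=2j\,\mathbb P(|\xi|>j)$ decreases for $j\ge1$. Thus $\zeta$ is concave on $[1,k]$. Also $\zeta(1)>0.3>\zeta(k)/k$. Hence $\zeta(j)\ge j\zeta(k)/k$ on $[1,k]$, which settles the case $s\le r<\varepsilon$.

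For $r<s$, use (i) and the convexity of $n_1$ on $[1,3]$. The expectation is at least
$$s^2\,\mathbb P(D>2s)\ge s^2\,\mathbb P(|\xi-2|<r/s)\ge2n_1(2)\,rs\ge rs/10\ge s^2r/\varepsilon.\qquad\square$$

**Theorem 4.** (a) Let $\Lambda\ge0$ and $0<\Theta\le1$. Suppose that, on a family of pairs, $\hat r\le(1+\Lambda)r$ for $r<R$ and $\hat r\le(1-\Theta)r$ for $r\ge R$. For $k\ge10$ put $\varepsilon=2\sigma k$ and $v=4\sigma^2\zeta(k)$. Then the conclusion of Theorem 2(a) holds for these pairs, with $(J,K)$ replaced by $(\Lambda/v,\Theta/v)$, provided $\varepsilon\le R$ and $\delta\le1/4$.

(b) Let $0<c<c_*$, with $c_*$ as in (2). There are $h_1,\kappa\in(0,1)$, depending only on $c,J,K,R$, with the following property. Suppose that $b$ satisfies (C) and is $L$-Lipschitz on a set $E\subset\mathbb R^d$, and that
$$T(x)=x+hb(x),\qquad h-h^2/4\le\sigma^2\le h,\qquad h(1+L^2)\le h_1.$$
Then there is a concave increasing $f$ with $\kappa r\le f(r)\le r$ such that
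$$\mathbb Ef(D)\le(1-ch)f(r)\qquad\text{for all }x,y\in E.$$

*Proof.* (a) By Lemma 3(i), $D$ is stochastically increasing in $\hat r$. So it suffices to treat the laws of $D$ for which $\hat r$ equals its upper bound. These laws satisfy (5), by Lemma 3(i) and (iii).

(b) Expand $\hat r^2$ and use $\sqrt{1+t}\le1+t/2$. This gives the hypothesis of (a) with
$$\Lambda=h(J+L^2h/2),\qquad\Theta=h(K-L^2h/2).\tag{6}$$
Take $k=h^{-1/4}$. As $h(1+L^2)\to0$, we have $\varepsilon,\delta\to0$, $v/h\to4$, $\Lambda/v\to J/4$ and $\Theta/v\to K/4$. The rate in (a), divided by $h$, therefore tends to $4\Gamma(J/4,K/4,R)e^{-JR^2/4}=c_*$. The lower bound on $f(r)/r$ has a positive limit. $\square$

## 5. Dimension-free contraction of MALA

Let $\|\cdot\|$ be any norm on $\mathbb R^d$ with $\|x\|\le|x|$. Its dual norm satisfies $|x|\le\|x\|_*$. Write $\mathbb B_N=\{x:\|x\|\le N\}$. The target is the probability measure $\mu\propto e^{-U}$, where $U(x)=|x|^2/2+V(x)$.

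We assume that $V\in C^3$ and that, for some constants $C_0,\nu,m\ge1$,
$$\mathbb E\|Z\|\le m,\qquad|\nabla^kV(x)[\xi_1,\dots,\xi_k]|\le C_0(1+\|x\|)^\nu\prod_{i=1}^k\|\xi_i\|\quad(k=1,2,3).\tag{V}$$
The derivative bound is [E14, Assumption 1.5] without the fourth derivative. (It is printed for $U$ in [EM], but identified there with the assumption of [E14].) Moments of $\|Z\|$ also enter both papers, through the bound on the rejection probability. By Gaussian concentration,
$$\mathbb P(\|Z\|>m+t)\le e^{-t^2/2}\qquad(t\ge0).\tag{7}$$

Put $b=-\nabla U/2$, $T(x)=x+hb(x)$ and $\sigma^2=h-h^2/4$. The MALA kernel $Q_h$ proposes $x'=T(x)+\sigma Z$ and accepts with probability $\exp(-\Psi(x,x')^+)$. By [E14, Proposition 1.3], or by expanding the Gaussian densities,
$$\begin{aligned}\Psi(x,x')={}&V(x')-V(x)-\tfrac12(x'-x)\cdot(\nabla V(x)+\nabla V(x'))\\&+\frac h{8-2h}\,(\nabla U(x)+\nabla U(x'))\cdot(\nabla V(x')-\nabla V(x)).\end{aligned}\tag{8}$$

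**Theorem 5.** Assume (V). Let $N\ge1$, suppose that (C) holds for $x,y\in\mathbb B_{3N}$, and fix $0<c<\min(c_*,1/2)$. There are constants $C,q,\kappa>0$, depending only on $c,C_0,\nu,m,J,K,R$, with the following property. For every $0<h\le(CN^q)^{-1}$ there is a metric $\rho$ on $\mathbb R^d$ with
$$\kappa\|x-y\|\le\rho(x,y)\le CN^\nu\|x-y\|$$
and
$$\mathcal W_\rho\big(Q_h(x,\cdot),Q_h(y,\cdot)\big)\le(1-ch)\,\rho(x,y)\qquad\text{for all }x,y\in\mathbb B_N.$$

Put $L=C_0(1+3N)^\nu$. On $\mathbb B_{3N}$, assumption (V) gives
$$|\nabla V(x)|\le L,\qquad|\nabla V(x)-\nabla V(y)|\le L\|x-y\|.\tag{9}$$
In particular $b$ is $L$-Lipschitz there in the Euclidean norm.

*No convexity assumption is needed.* By (9), condition (C) always holds on $\mathbb B_{3N}$ with $J=L/2$, $K=1/4$ and $R=4L$. So (V) alone gives dimension-free contraction on every ball.

*Under the assumption of [EM], the rate $c$ is also independent of $N$.* They assume $\nabla^2U\ge K_cI$ outside a Euclidean ball of radius $R_c$. Inside that ball, $\nabla^2U\ge-J_cI$ with $J_c=C_0(1+R_c)^\nu$. A segment meets the ball in length at most $2R_c$. So (C) holds on $\mathbb R^d$ with $J=J_c/2$, $K=K_c/4$ and $R=4R_c(1+J_c/K_c)$.

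The obstacle noted in [EM] is that reflection coupling is tied to the Euclidean norm, in which a rejected step has length about $\sqrt{hd}$. We take the infimal convolution of a concave function of the Euclidean norm with a multiple of $\|\cdot\|$. Combining reflection and synchronous couplings is the two-scale idea of [Z, BE], which [EM] suggest trying. Here no splitting into low and high modes is needed. The two couplings are joined by the triangle inequality, as in path coupling [BD].

### The metric

Fix $c'$ with $c<c'<\min(c_*,1/2)$. Let $h(1+L^2)\le h_1$, and take $f$ and $\kappa$ from Theorem 4(b) for the rate $c'$ and the set $E=\mathbb B_{3N}$. Define
$$A=\frac L{1-2c'},\qquad\rho(x,y)=\min_{z\in\mathbb R^d}\big\{A\|x-z\|+f(|z-y|)\big\}.\tag{10}$$
The minimum exists by continuity and coercivity. As a function of $x-y$, $\rho$ is an infimal convolution of two even subadditive functions, so it is even and subadditive. Since $A\ge1\ge\kappa$ and $f(|z|)\ge\kappa\|z\|$,
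$$\kappa\|x-y\|\le\rho(x,y)\le\min\{A\|x-y\|,\ f(|x-y|)\}.\tag{11}$$
So $\rho$ is a metric with the required bounds.

Below, $C$ and $q$ may change from line to line, and $\Pi$ denotes any factor of the form $CN^q$.

### The Metropolis step

**Lemma 6.** Let $x,y\in\mathbb B_{3N}$. Let $X'=T(x)+\sigma Z$ and $Y'=T(y)+\sigma Z'$ be any coupling of the proposals, and put $\Xi=1+\|Z\|+\|Z'\|$. The rejection probability at $x$ is at most $\Pi h^{3/2}$, and
$$\mathcal W_\rho\big(Q_h(x,\cdot),Q_h(y,\cdot)\big)\le\mathbb E\rho(X',Y')+\Pi h^{3/2}\,\mathbb E\big[\Xi^q\,(\|x-y\|+\|X'-Y'\|)\big].$$

*Proof.* The $x$-gradient of the first line of (8) is
$$\tfrac12\big(\nabla V(x')-\nabla V(x)-\nabla^2V(x)(x'-x)\big),$$
a second-order Taylor remainder.

In the scalar product in the second line of (8), measure the first factor in $\|\cdot\|$ and the second in $\|\cdot\|_*$. By (V) and $\|\cdot\|\le\|\cdot\|_*$, both factors grow at most polynomially in $\|x\|+\|x'\|$. So do their derivatives in directions of unit $\|\cdot\|$-norm. Since $\Psi$ is antisymmetric, we obtain, for all $x,x'\in\mathbb R^d$,
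$$\|\nabla_x\Psi\|_*+\|\nabla_{x'}\Psi\|_*\le C(1+\|x\|+\|x'\|)^q\,(\|x'-x\|^2+h).\tag{12}$$

Both $\|X'-x\|$ and $\|Y'-y\|$ are at most $\Pi\sqrt h\,\Xi$. Consider the segments in $\mathbb R^{2d}$ from $(x,X')$ to $(x,x)$ and from $(x,X')$ to $(y,Y')$. On both, the right side of (12) is at most $\Pi h\,\Xi^q$. Since $\Psi(x,x)=0$,
$$|\Psi(x,X')|\le\Pi h^{3/2}\,\Xi^q,\tag{13}$$
$$|\Psi(x,X')-\Psi(y,Y')|\le\Pi h\,\Xi^q\,(\|x-y\|+\|X'-Y'\|).\tag{14}$$
The bound (13) also holds for $\Psi(y,Y')$. By (7), $\mathbb E\,\Xi^q\le C$, which gives the claim on the rejection probability.

Use the same uniform variable for both acceptance decisions, and call the outcomes $\tilde X$ and $\tilde Y$. By (11) and the triangle inequality,
$$\rho(\tilde X,\tilde Y)\le\rho(X',Y')+A\|x-y\|\,1_{\text{some rejection}}+A\,\Pi\sqrt h\,\Xi\,1_{\text{exactly one rejection}}.$$
Given the proposals, the first event has probability at most $|\Psi(x,X')|+|\Psi(y,Y')|$. The second has probability at most $|\Psi(x,X')-\Psi(y,Y')|$. Insert (13) and (14), and absorb $A$ into $\Pi$. $\square$

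### Proof of Theorem 5

Write $\mathcal D(x,y)=\mathcal W_\rho(Q_h(x,\cdot),Q_h(y,\cdot))$. We first prove two bounds for $x,y\in\mathbb B_{3N}$.

*Synchronous coupling.* Take $Z'=Z$. Then
$$X'-Y'=(1-\tfrac h2)(x-y)-\tfrac h2\big(\nabla V(x)-\nabla V(y)\big).$$
In (10), measure the first summand by $A\|\cdot\|$ and the second by $f(|\cdot|)\le|\cdot|$. By (9) and the choice of $A$,
$$\rho(X',Y')\le\big(A(1-\tfrac h2)+\tfrac h2L\big)\|x-y\|=(1-c'h)\,A\|x-y\|.$$
Also $\|X'-Y'\|\le2\|x-y\|$, since $hL\le1$. Lemma 6 gives
$$\mathcal D(x,y)\le(1-c'h+\Pi h^{3/2})\,A\|x-y\|.\tag{15}$$

*Reflection coupling.* Use the coupling of Section 4, with $r=|x-y|$. By (11) and Theorem 4(b),
$$\mathbb E\rho(X',Y')\le\mathbb Ef(D)\le(1-c'h)f(r).$$
We have $\|X'-Y'\|\le D$. On the event $\{D\ne0\}$ we have $\|Z'\|\le\|Z\|+2|Z\cdot e|$. Lemma 3(ii), (7) and $\hat r\le2r$ give
$$\mathbb E[\Xi^qD]\le\hat r\,\mathbb E\big[(1+2\|Z\|+2|Z\cdot e|)^q(1+2|Z\cdot e|)^2\big]\le Cr.$$
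Since $\|x-y\|\le r\le f(r)/\kappa$, Lemma 6 gives
$$\mathcal D(x,y)\le(1-c'h+\Pi h^{3/2})\,f(|x-y|).\tag{16}$$

*Joining the two bounds.* Require $\Pi\sqrt h\le c'-c$. Together with $h(1+L^2)\le h_1$, this follows from a condition of the form $h\le(CN^q)^{-1}$.

Let $x,y\in\mathbb B_N$, and let $z$ attain the minimum in (10). Comparison with $z=y$ shows that $\|x-z\|\le\|x-y\|\le2N$. So $z\in\mathbb B_{3N}$. Apply (15) to $(x,z)$ and (16) to $(z,y)$:
$$\mathcal D(x,y)\le\mathcal D(x,z)+\mathcal D(z,y)\le(1-ch)\big(A\|x-z\|+f(|z-y|)\big)=(1-ch)\rho(x,y).\qquad\square$$

## 6. Global convergence of MALA

As in [E14], we combine local contraction with an exit estimate. Let $\mathcal W$ be the Kantorovich distance of the metric $1\wedge\|x-y\|$.

**Corollary 7.** Assume (V), assume (C) on $\mathbb R^d$, and fix $c$ as in Theorem 5. There are $q_1$ and $\ell_0$, depending only on $c,C_0,\nu,m,J,K,R$, such that
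$$\mathcal W(\delta_xQ_h^n,\mu)\le e^{-\ell}\quad\text{whenever}\quad\ell\ge\max(\ell_0,\|x\|),\quad h=\ell^{-q_1},\quad n=\lceil2\ell/(ch)\rceil.$$

Thus accuracy $\epsilon$ is reached in a number of steps that is polynomial in $\|x\|+\log(1/\epsilon)$ and independent of $d$.

*Proof.* Put $N=\ell^{\nu+1}$. Choose $q_1$ and then $\ell_0$ so large that Theorem 5 applies and
$$L^2h\le K,\qquad Kh\le1,\qquad3\ell\sqrt h\le1,\qquad n\,\Pi h^{3/2}\le e^{-2}.$$
Here $\Pi h^{3/2}$ is the rejection bound of Lemma 6. We enlarge $\ell_0$ below as needed.

*Step 1: tails of $\mu$.* Let $dY=b(Y)\,dt+dB$ and $dO=-\frac12O\,dt+dB$, both started at $0$. The difference $S=Y-O$ solves
$$\dot S=b(O+S)-b(O)-\tfrac12\nabla V(O).$$
By (C) and (V), for almost every $t$,
$$\tfrac d{dt}|S|\le-K|S|+(J+K)R+C_0(1+\|O\|)^\nu.$$
Each $O_t$ is distributed as $Z$ times a factor at most $1$. Gronwall's lemma, Minkowski's inequality and (7) give $(\mathbb E\|Y_t\|^k)^{1/k}\le Ck^{\nu/2}$ for all $k\ge1$ and $t\ge0$.

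The law of this nonexplosive Langevin diffusion converges to $\mu$ [RT, Theorem 2.1]. By Fatou's lemma, $\mu$ satisfies the same moment bound. Markov's inequality with $k=2\ell$ gives $\mu(\mathbb B_N^c)\le e^{-2\ell}$.

*Step 2: the chain from $x$ stays in $\mathbb B_N$.* Let $X_j$ be the chain, $Z_j$ its Gaussian variables and $I_j$ its acceptance indicators. Define $O_0=W_0=x$ and
$$O_{j+1}=(1-\tfrac h2)O_j+\sigma Z_j,\qquad W_{j+1}=W_j+I_j\big(\sigma Z_j-\tfrac h2W_j\big),\qquad S_j=X_j-W_j.$$
Since $\sigma^2=1-(1-h/2)^2$, the variable $O_j-(1-h/2)^jx$ is distributed as $Z$ times a factor at most $1$. By (7), outside an event of probability $2(n+1)e^{-2\ell}$,
$$\|Z_j\|\le\ell\quad\text{and}\quad\|O_j\|\le2\ell\qquad\text{for all }j\le n.$$
A union bound over sets of $\lceil\ell\rceil$ times shows that, with probability at least $1-(n\Pi h^{3/2})^{\lceil\ell\rceil}\ge1-e^{-2\ell}$, fewer than $\ell$ rejections occur from points of $\mathbb B_N$ before time $n$.

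Assume that both good events occur. We show by induction that $\|W_j\|\le3\ell$ and $|S_j|\le N/2$ for $j\le n$. These bounds imply $W_j,X_j\in\mathbb B_N$. They hold for $j=0$. Suppose they hold up to time $j$. We have
$$W_{j+1}-O_{j+1}=(1-\tfrac h2)(W_j-O_j)-(1-I_j)\big(\sigma Z_j-\tfrac h2W_j\big).$$
Each of the fewer than $\ell$ rejections contributes at most $3\ell\sqrt h\le1$ to the norm of this difference. Hence $\|W_{j+1}\|\le3\ell$.

At a rejection, $S_{j+1}=S_j$. At an acceptance, $S_{j+1}=T(X_j)-T(W_j)-\frac h2\nabla V(W_j)$. In that case (6) and (V) give
$$|S_{j+1}|\le(1-Kh/2)|S_j|+h\big[(J+K)R+C_0(1+3\ell)^\nu\big].$$
For large $\ell$ the bracket is at most $KN/4$, so $|S_{j+1}|\le N/2$. This completes the induction.

*Step 3: coupling.* Couple $(X_j)$ with a stationary MALA chain $(\hat X_j)$, using at each step a measurably chosen $\mathcal W_\rho$-optimal coupling [Vi, Corollary 5.22]. Let $\mathcal E$ be the event that both chains stay in $\mathbb B_N$ up to time $n$. Steps 1 and 2 give $\mathbb P(\mathcal E^c)\le(3n+4)e^{-2\ell}$. Iterating Theorem 5 gives
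$$\mathbb E[\rho(X_n,\hat X_n);\mathcal E]\le(1-ch)^n\,\mathbb E\rho(x,\hat X_0)\le e^{-2\ell}A(\ell+C).$$
Therefore
$$\mathcal W(\delta_xQ_h^n,\mu)\le\big(A(\ell+C)/\kappa+3n+4\big)\,e^{-2\ell}.$$
The prefactor is bounded by a polynomial in $\ell$, so the right side is at most $e^{-\ell}$ for $\ell\ge\ell_0$. $\square$
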